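# Interpolation by Binary Search for Arrays with Counting and Regular Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantifier-free interpolation for arrays has so far been obtained by adding special symbols, such as diff and maxdiff, to rather weak languages. We observe that maxdiff is an instance of a general operation, binary search, which returns the least integer at which a monotone condition becomes true. We prove that this operation gives quantifier-free interpolation to two expressive logics of integer arrays. The first counts the cells of a range that satisfy a Presburger condition with parameters. The second imposes regular constraints on such conditions. The resulting theories are decidable, they are the least extensions with interpolation, and they keep interpolation when free function symbols on the integers are added. We also locate a limit of the approach: no family of Skolem functions restores interpolation when counting is combined with regular constraints or with sortedness, or when arrays can be summed.

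## 1 Introduction

An interpolating model checker refutes a spurious error trace, extracts an interpolant from the refutation, and tests whether it contributes to an inductive invariant [14]. The test involves both the interpolant and its negation. One therefore needs a decidable assertion language that is closed under Boolean operations and under interpolation.

McCarthy's extensional arrays do not provide such a language [13]. Interpolation is restored by a Skolem function diff for the extensionality axiom [3]. Ghilardi, Gianola and Kapur [8] replaced diff by *maxdiff*, the largest index where two arrays differ, and proved that interpolation survives. Lengths and constant arrays were added in [9].

These theories say little about the *contents* of an unbounded array. They cannot state that all entries of a range are below a pivot, or that a majority of the entries equal a given value. Decidable logics for such statements exist: the array property fragment [2], flat formulae with counting [1], and automata with integer parameters [12]. Interpolation for them is a known difficulty. Hoenicke and Schindler [11] showed that
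$$\forall i.\ a[i]<b[k]\qquad\text{and}\qquad \forall j.\ \neg(a[l]<b[j])$$
have no interpolant in the array property fragment. Finding expressive decidable array languages with interpolation is posed as a challenge in [9].

The strongest positive results we know are those of Raya and Ringeissen [16], for combinatory array logic and for a version of the simple flat fragment. In their setting the element symbols are uninterpreted and the counted conditions have no scalar parameters. They leave interpreted data theories open.

We treat integer data with arbitrary Presburger conditions and parameters. The following pair shows the idea:
$$
\begin{aligned}
A&:\quad \#\{i\mid a[i]\le y\}\ge k\ \wedge\ \#\{i\mid b[i]\le y\}<k,\\
B&:\quad \#\{i\mid b[i]\le z\}\ge k\ \wedge\ \#\{i\mid a[i]\le z\}<k.
\end{aligned}\tag{1}
$$
The refutation compares the local variables $y$ and $z$, which an interpolant may not mention. It may, however, *search* for the least $t$ with $\#\{i\mid a[i]\le t\}\ge k$. It can then say that the $k$-th smallest entry of $a$ is below the $k$-th smallest entry of $b$.

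We prove that searches of this kind always suffice, both for counting constraints and for regular constraints.

- Closing either language under binary search gives a decidable theory with computable quantifier-free interpolants (Theorems 1 and 2).
- This is the least possible repair. Moreover, contradictory existential formulae have an interpolant which, together with its negation, is existential in the *original* language (Corollary 1).
- Interpolation persists with free function and predicate symbols on the integers (Theorem 3).
- Counting with regular constraints, counting with sortedness, and sums admit no repair by Skolem functions (Theorem 4).

The counting language contains the simple flat fragment in its original form [1], with Presburger data and parameters. Both languages express maxdiff and array properties with one quantified index, including those in the example of [11].

Several ingredients come from earlier work. Splitting a mixed inequality by an intermediate value appears in [17]. Christ, Hoenicke and Nutz [5] split it by an auxiliary variable in which partial interpolants are monotone, and Lemma 4 builds on that idea. Our satisfiability argument adapts [1], and the passage from amalgamation to general interpolation follows [4].

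Sections 2 and 3 introduce the theories, and Section 4 decides satisfiability. Sections 5 and 6 give the interpolation algorithm. Section 7 treats amalgamation and Section 8 the negative results. One technical proof is placed in the Appendix.

## 2 Formal Preliminaries

*Arithmetic.* Presburger arithmetic is the theory of $(\mathbb Z,0,1,+,-,\le)$ with congruences modulo constants. It has effective quantifier elimination [6]. We call a set or function *Presburger* if it is definable in this structure. Every Presburger set is a finite union of *linear sets* $b+\mathbb Np_1+\dots+\mathbb Np_r$, with *base* $b$ and *periods* $p_j$ [10]. In particular, a Presburger function $\mathbb Z\to\mathbb Z$ is eventually affine on each residue class of some modulus.

*Standard structures.* There are two sorts, INT and ARRAY. As in [1], arrays have a finite but unknown length, denoted by a constant $N$. For each value $N\ge1$, the *standard structure* interprets INT as $\mathbb Z$ and ARRAY as the set of functions $[0,N)\to\mathbb Z$. A read $a[i]$ outside $[0,N)$ returns $0$. Validity and satisfiability refer to the standard structures.

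For a tuple $x$ of arrays and integers, $\|x\|$ is the maximum of $N$ and the absolute values of all integers and entries in $x$.

*Interpolation.* An *interpolant* for an unsatisfiable conjunction $A\wedge B$ is a formula $\theta$ in the common variables such that $A\to\theta$ and $B\to\neg\theta$ are valid. We say that a tuple *meets* a tuple or set $V$ if one of its components equals a member of $V$.

*Profiles.* Let $\Gamma$ be a finite alphabet. We use two kinds of maps from $\Gamma^*$ to tuples of integers.

- The *counting profile* sends a word to the numbers of occurrences of its letters.
- A *regular profile* sends $w$ to $(|w|,\eta(w))$. Here $\eta$ is a morphism into a finite monoid, whose elements are coded by integers.

For $C\subseteq\Gamma\times\Gamma'$, write $w\,C\,w'$ if $|w|=|w'|$ and $(w_i,w'_i)\in C$ for all $i$.

**Lemma 1.** *For either kind of profile, the following hold effectively.*

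*(a) Given finitely many profiles $\pi_j$ on $\Gamma_j$ and maps $h_j:\Gamma\to\Gamma_j$, there is a profile $\pi$ on $\Gamma$ such that each $\pi_j(h_j(w))$ is a Presburger function of $\pi(w)$.*

*(b) $|w|$ is a Presburger function of $\pi(w)$, and $\pi(vw)$ is a Presburger function of $\pi(v)$ and $\pi(w)$. For $\Delta\subseteq\Gamma$, the set $\pi(\Delta^*)$ is Presburger.*

*(c) Given $C\subseteq\Gamma\times\Gamma'$ and a profile $\pi'$ on $\Gamma'$, there are a profile $\pi$ on $\Gamma$ and a Presburger relation $R$ such that $R(\pi(w),p)$ holds iff $p=\pi'(w')$ for some $w'$ with $w\,C\,w'$.*

*Proof.* For counting profiles, (a) and (b) are immediate. In (c), $R$ asks for a matrix of natural numbers supported on $C$ with the given row and column sums.

For regular profiles, (a) uses a product of monoids, and (b) uses that the lengths in a regular language form an ultimately periodic set. In (c), use the morphism $w\mapsto\{\eta'(w')\mid w\,C\,w'\}$ into the monoid of subsets. ∎

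## 3 Arrays with Binary Search

A *colouring* is a Presburger function $\kappa:\mathbb Z^d\times\mathbb Z^e\to\Gamma$, with $\Gamma$ finite. Given $d$ arrays $\underline a$ and $e$ integers $\underline n$, it determines the word $\kappa(\underline a;\underline n)\in\Gamma^N$ whose $i$-th letter is $\kappa(\underline a[i],\underline n)$. For $w\in\Gamma^N$, we write $w[l,r)$ for the factor on the positions in $[l,r)\cap[0,N)$.

**Definition 1.** The language $\mathcal L_\#$ consists of the Presburger symbols, $N$, reads, and function symbols for the components of
$$\pi\big(\kappa(\underline a;\underline n)[l,r)\big),$$
where $\kappa$ is any colouring and $\pi$ is the counting profile. The arguments are $\underline a,\underline n,l,r$. The language $\mathcal L_{\rm reg}$ is defined in the same way with regular profiles.

Thus $\mathcal L_\#$ has the terms $\#\{i\in[l,r)\mid\varphi(\underline a[i],\underline n)\}$ for Presburger $\varphi$. The language $\mathcal L_{\rm reg}$ expresses $\kappa(\underline a;\underline n)[l,r)\in L$ for regular $L$.

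In both languages, $\forall i\in[l,r).\ \varphi(\underline a[i],\underline n)$ is a quantifier-free statement. So are array equality and the graphs of writes, constant arrays and pointwise Presburger maps. Input formulae may therefore use these operations, since their results can be named by fresh local variables.

Until Section 8, $\mathcal L$ denotes either of the two languages, and all profiles are of the corresponding kind.

**Definition 2.** $\mathcal L^\mu$ is the least extension of $\mathcal L$ closed under the following rule. If $\theta(x,t)$ is quantifier-free, $t$ has sort INT, and $\theta(x,t)\to\theta(x,t+1)$ is valid, add a function symbol with arguments $x$, written
$$\mu t.\,\theta(x,t).$$
It denotes the least integer satisfying $\theta$, and $0$ if there is no least one. The theory $T_{\mathcal L}$ is the set of valid universal $\mathcal L^\mu$-sentences.

For example, the maxdiff of [8] is
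$$\mu t.\ \big(t\ge0\ \wedge\ \forall i\in[t+1,N).\ a[i]=b[i]\big).$$
Iterated diffs, maxima and $\|x\|$ are terms of both languages. In $\mathcal L_\#^\mu$, so are the $k$-th smallest entry and the position of the $k$-th occurrence of a value. Every Presburger function $h$ is also a term, namely $\mu t.(h\le t)$ after quantifier elimination.

### 3.1 Our roadmap

**The algorithm.** We list finitely many comparisons $f(y)\le g(z)$ between local integers of $A$ and of $B$. They determine which kinds of cells can satisfy the requirements of both formulae, and how the ranges of $A$ and $B$ interleave. We fix the outcome of every comparison by placing a common threshold between its two sides. For each pattern of outcomes we build an interpolant that mentions the thresholds. Binary search then removes the thresholds one at a time.

**The proof.** Binary search applies only to monotone formulae. The main point is thus to build the initial interpolants so that they are monotone in all thresholds. We obtain them by relaxing $A$ in ways that $B$ cannot detect. Their correctness is proved by merging a solution of the relaxation with a solution of $B$, cell by cell.

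## 4 Satisfiability

We first remove local arrays. Below, $\underline a$ lists the free array variables, $\underline n$ lists free integer variables together with $N$, and $y^\circ$ is a further, possibly empty, tuple of free integer variables.

**Lemma 2.** *Every existential $\mathcal L$-formula $A(\underline a,\underline n,y^\circ)$ is effectively equivalent to a statement of the following form. One can extend $y^\circ$ to a tuple of integers $y$, and find a word $w\in\Gamma^N$, such that*
$$\alpha(\underline n,y),\qquad K(\underline a[i],y,w_i)\ \ (0\le i<N),\qquad \pi(w[l_{j-1},l_j))=p_j\ \ (1\le j\le k).\tag{2}$$
*Here $\alpha$ and $K$ are Presburger, the $l_j$ and $p_j$ consist of variables from $y$, and $\alpha$ implies $0=l_0\le\dots\le l_k=N$.*

We call the $l_j$ the *cuts*, and the intervals between them the *segments*. The last group of conditions in (2) is abbreviated $\mathrm{Prof}(w,y)$.

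*Proof.* Name all integer subterms by existential variables. Express array equalities by profile terms. Express a read $e=a[i]$, for $0\le i<N$, by a profile term on $[i,i+1)$.

Let $\kappa$ be the product of all colourings now occurring. Take its parameters to be variables of $y$, equated in $\alpha$ with the original parameters. Choose $\pi$ by Lemma 1(a). Let the cuts be $0$, $N$ and all range endpoints, clamped to $[0,N]$ and sorted.

By Lemma 1(b), every profile term is a Presburger function of its endpoints, the cuts and the $p_j$. Hence the rest of the formula can be put into $\alpha$.

The quantified arrays now occur only through $\kappa$, so their entries can be chosen independently at each position. Let $K(u,y,\gamma)$ be $\exists u'.\,\kappa(u,u';y)=\gamma$, where $u'$ stands for these entries. ∎

The next lemma, proved in the Appendix, bounds the range of a search. It also applies to $\mathcal L^\mu$, because $\mu$ is definable with integer quantifiers.

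**Lemma 3.** *Let $\theta(x,t)$ be a formula with quantifiers over INT only.*

*(a) For fixed $N$ and fixed array arguments, $\theta$ defines a Presburger set.*

*(b) If $\theta$ is monotone or antitone in $t$, one can compute an integer $c\ge1$ such that $\theta(x,t)$ is constant on $t\ge c\|x\|$ and constant on $t\le-c\|x\|$.*

**Theorem 1.** *Every quantifier-free $\mathcal L^\mu$-formula is effectively equivalent to an existential $\mathcal L$-formula. Its satisfiability is decidable, and so is membership in the signature $\mathcal L^\mu$.*

*Proof.* To decide an existential $\mathcal L$-formula, quantify all its arrays and apply Lemma 2 with $\underline a$ empty. The set $\Delta=\{\gamma\mid K(y,\gamma)\}$ is a Presburger function of $y$. A suitable word $w$ exists iff each $p_j$ belongs to $\pi(\Delta^*)$ and has length $l_j-l_{j-1}$. This is a Presburger condition by Lemma 1(b).

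Now use induction on the nesting of $\mu$. Monotonicity of $\theta$ is decidable by the induction hypothesis. With $c$ from Lemma 3(b), the equation $v=\mu t.\theta$ is equivalent to
$$\big(\theta(v)\wedge\neg\theta(v-1)\big)\ \vee\ \Big(v=0\wedge\exists M\,\big(M\ge\|x\|\wedge(\theta(-cM)\vee\neg\theta(cM))\big)\Big).$$
The condition $M\ge\|x\|$ is quantifier-free in $\mathcal L$. By induction, both $\theta$ and $\neg\theta$ have existential equivalents. Naming the $\mu$-terms by existential variables completes the proof. ∎

By Lemma 3(b), a term $\mu t.\theta$ can be evaluated on concrete data with $O(\log\|x\|)$ evaluations of $\theta$, which justifies its name.

## 5 Eliminating Comparisons

Let $A(x,y)$ and $B(x,z)$ be formulae, where $y$ and $z$ are disjoint tuples of integer variables. Fix a subtuple $y^\circ$ of $y$. It is needed only in Section 7, and for plain interpolation it is empty.

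Fix affine forms $f_1,\dots,f_m$ in $y$ and $g_1,\dots,g_m$ in $z$. For a pattern $\sigma\in\{0,1\}^m$ and thresholds $t=(t_1,\dots,t_m)$, let $P^\sigma(y,t)$ and $Q^\sigma(z,t)$ be the conjunctions given by this table:

| | conjunct of $P^\sigma$ | conjunct of $Q^\sigma$ | joint consequence |
|---|---|---|---|
| $\sigma_j=0$ | $f_j\le t_j$ | $t_j\le g_j$ | $f_j\le g_j$ |
| $\sigma_j=1$ | $f_j\ge t_j$ | $t_j>g_j$ | $f_j>g_j$ |

A formula is *$\sigma$-monotone* if it is preserved by increasing $t_j$ when $\sigma_j=0$, and by decreasing $t_j$ when $\sigma_j=1$.

**Definition 3.** A *$\sigma$-separator* consists of a $\sigma$-monotone quantifier-free $\mathcal L^\mu$-formula $\theta(x,t)$ and a finite set $V$ of integer terms in $x,t$, such that the following are valid:
$$A\wedge P^\sigma\to\big(\theta\vee y^\circ\text{ meets }V\big),\qquad B\wedge Q^\sigma\to\neg\theta.$$

**Lemma 4.** *From $\sigma$-separators for all $\sigma\in\{0,1\}^m$, one can compute a separator for the empty pattern.*

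*Proof.* It suffices to remove the last comparison. Fix $\sigma\in\{0,1\}^{m-1}$, and let $(\theta_0,V_0)$ and $(\theta_1,V_1)$ be the separators for $\sigma0$ and $\sigma1$. Write $s$ for the last threshold, $t$ for the others, and $f,g$ for $f_m,g_m$. Then $\theta_0$ is monotone in $s$ and $\theta_1$ is antitone in $s$. Put
$$\theta\ :=\ \exists s\,\big(\theta_0(s)\wedge\theta_1(s)\big).$$
This formula is $\sigma$-monotone. It contradicts $B\wedge Q^\sigma$, which refutes $\theta_0(s)$ for $s\le g$ and refutes $\theta_1(s)$ for $s>g$.

*Removing the quantifier.* By Lemma 3, there is a term $M=c\|x,t\|$ such that $\theta_0$ and $\theta_1$ are constant on $s\ge M$ and on $s\le-M$. Let
$$p\ :=\ \mu s.\big((\theta_0(s)\wedge s\ge-M)\vee s\ge M\big).$$
We claim that
$$\theta\ \leftrightarrow\ \theta_0(p)\wedge\theta_1(p).\tag{3}$$
If $\theta$ holds, it has a witness $s\in[-M,M]$. Then $p\le s$, so $\theta_1(p)$ holds. Also $\theta_0(p)$ holds, by the definition of $p$ if $p<M$, and because $p=s$ otherwise. The converse is trivial.

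*The implication from $A$.* Assume $A\wedge P^\sigma\wedge\neg\theta$. For every $s\ge f$, either $\theta_0(s)$ holds or $y^\circ$ meets $V_0(s)$. For every $s\le f$, either $\theta_1(s)$ holds or $y^\circ$ meets $V_1(s)$. If $y^\circ$ is empty, the choice $s=f$ gives a contradiction and we are done.

In general there are four cases. In the last three, $\theta_0(p)$ holds and hence $\theta_1(p)$ fails.

1. If $\theta_0(p)$ fails, then $p=M$ and $\theta_0$ is always false. So $y^\circ$ meets $V_0(s)$ for all large $s$.
2. If $p\le f$, then $y^\circ$ meets $V_1(p)$.
3. If $f<p$ and $p>-M$, then $\theta_0(p-1)$ fails. So $y^\circ$ meets $V_0(p-1)$.
4. If $f<p=-M$, then $\theta_1$ is always false. So $y^\circ$ meets $V_1(-s)$ for all large $s$.

For case 1, let $\chi(x,t,s_0)$ say: *every tuple that meets $V_0(s)$ for all large $s$ meets it for all $s\ge s_0$.* This formula has only integer quantifiers and is monotone in $s_0$.

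For fixed $x,t$, it holds for some $s_0$. Indeed, by Lemma 3(a), beyond some $s_0$ the terms of $V_0$ are affine on the residue classes of a common modulus. A fixed tuple can meet $V_0(s)$ for all large $s$ in a class only through a term that is constant on that class.

By Lemma 3(b), $\chi$ therefore holds at a computable term $M'=c'\|x,t\|$. Case 4 is symmetric, and we enlarge $c'$ to cover it too. The right-hand side of (3), together with
$$V=V_1(p)\cup V_0(p-1)\cup V_0(M')\cup V_1(-M'),$$
is a $\sigma$-separator. ∎

**Example 1.** For the pair (1), use the single comparison $y\le z$. The two separators are
$$\theta_0(s):\ \#\{i\mid a[i]\le s\}\ge k,\qquad\theta_1(s):\ \#\{i\mid b[i]\le s\}<k.$$
For $1\le k\le N$, the term $p$ is the $k$-th smallest entry of $a$. So (3) is the interpolant announced in the Introduction.

## 6 An Interpolation Algorithm

**Theorem 2.** *Let $A$ and $B$ be quantifier-free $\mathcal L^\mu$-formulae with common variables $x$. Let $y^\circ$ and $z^\circ$ be tuples of integer variables local to $A$ and to $B$, respectively. Suppose that $A\wedge B$ implies that $y^\circ$ meets $z^\circ$. Then one can compute a quantifier-free $\theta(x)$ and a finite set $V$ of integer terms in $x$ such that*
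$$A\to\big(\theta\vee y^\circ\text{ meets }V\big)\qquad\text{and}\qquad B\to\neg\theta$$
*are valid. In particular, taking $y^\circ$ and $z^\circ$ empty, $T_{\mathcal L}$ has computable quantifier-free interpolants.*

*Proof.* Write $x=(\underline a,\underline n)$ and quantify the remaining local variables. By Theorem 1 and Lemma 2, we may assume that $A$ has the form (2). We may assume the same for $B$, with data $z,\Gamma',\alpha',K',\pi',\mathrm{Prof}'$ and cuts $r_0,\dots,r_{k'}$. From now on, all of $y$ and $z$ are treated as free.

**The comparisons.** For $\gamma\in\Gamma$ and $\gamma'\in\Gamma'$, put
$$E_{\gamma\gamma'}(y,z)\ :=\ \exists u\,\big(K(u,y,\gamma)\wedge K'(u,z,\gamma')\big).$$
This says that one cell of the common arrays can have colour $\gamma$ for $A$ and colour $\gamma'$ for $B$. By quantifier elimination, these formulae are Boolean combinations of comparisons $f(y)\le g(z)$ and of congruences modulo some $D$.

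Split $A$ and $B$ into cases according to the residues of $y$ and $z$ modulo $D$. Solutions $(\theta_{ij},V_{ij})$ for the pairs of cases combine into $\bigvee_i\bigwedge_j\theta_{ij}$ and $\bigcup V_{ij}$. We may thus assume that $\alpha$ implies a formula $\rho(y)$ fixing the residues of $y$, and likewise for $\alpha'$ and $z$.

Our list of comparisons consists of:

- those occurring in the formulae $E_{\gamma\gamma'}$;
- $l_j\le r_{j'}$ for all pairs of cuts;
- $v\le v'$ and $-v\le-v'$ for all $v$ in $y^\circ$ and $v'$ in $z^\circ$.

By Lemma 4, it suffices to construct a separator for each pattern $\sigma$.

Suppose first that $\sigma$ gives the value $0$ to both $v\le v'$ and $-v\le-v'$, with thresholds $s$ and $s'$. Then $P^\sigma$ implies $-s'\le v\le s$, and $Q^\sigma$ implies $s\le v'\le-s'$. So the formula $s+s'>0$, with $V=\{s\}$, is a separator.

For every other pattern, $P^\sigma\wedge Q^\sigma$ implies that $y^\circ$ does not meet $z^\circ$. Fix such a pattern; we construct a separator with $V=\emptyset$. The pattern and the residues determine a relation $C\subseteq\Gamma\times\Gamma'$ such that
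$$E_{\gamma\gamma'}(y,z)\iff(\gamma,\gamma')\in C\tag{4}$$
whenever $y,z$ have the fixed residues and satisfy $P^\sigma(y,t)\wedge Q^\sigma(z,t)$ for some $t$.

**The relaxation.** We relax $A$ in two ways. First, each cell may choose its own value of $y$. Accordingly, define the colouring
$$\mathrm{Adm}(u;t)=\{\gamma\in\Gamma\mid\exists y\,(\rho(y)\wedge P^\sigma(y,t)\wedge K(u,y,\gamma))\},$$
whose alphabet is the set of subsets of $\Gamma$.

Second, the colour word may be altered where $B$ has no cuts. Let $\mathrm{lo}_j$ be the maximum of $0$ and the thresholds that bound $l_j$ from below in the comparisons $l_j\le r_{j'}$. Let $\mathrm{hi}_j$ be the minimum of $N$ and the thresholds that bound it from above there.

Call $h\in[0,N]$ *loose* if $\mathrm{lo}_j<h<\mathrm{hi}_j$ for some $j$, and *tight* otherwise. Under $Q^\sigma$, each cut of $B$ is either $\ge\mathrm{hi}_j$ or $<\mathrm{lo}_j$, unless it equals $0$ or $N$. Hence **all cuts of $B$ are tight**.

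By Lemma 1(a,c), choose a profile $\pi^*$ on $\Gamma$ such that $\pi^*(w)$ determines both $\pi(w)$ and the set $\{\pi'(w')\mid w\,C\,w'\}$, in a Presburger way. Let $\theta(x,t)$ state that there are $y$ and $w,\tilde w\in\Gamma^N$ such that:

1. $w_i\in\mathrm{Adm}(\underline a[i];t)$ for all $i<N$;
2. $\pi^*(w[h,h'))=\pi^*(\tilde w[h,h'))$ for all tight $h<h'$;
3. $\alpha(\underline n,y)\wedge P^\sigma(y,t)\wedge\mathrm{Prof}(\tilde w,y)$.

Taking $\tilde w=w$ shows that $A\wedge P^\sigma$ implies $\theta$. When a threshold moves in the direction prescribed by $\sigma$, the formula $P^\sigma$ weakens, the sets $\mathrm{Adm}$ grow, and the set of tight points shrinks. Hence $\theta$ is $\sigma$-monotone.

**The relaxation contradicts $B\wedge Q^\sigma$.** Suppose that $\theta$ holds with witnesses $y,w,\tilde w$, and that $B\wedge Q^\sigma$ holds with witnesses $z,w'$.

For each $i$, condition 1 gives some $y^{(i)}$ satisfying $\rho\wedge P^\sigma$ and $K(\underline a[i],y^{(i)},w_i)$. The cell $\underline a[i]$ then witnesses $E_{w_iw'_i}(y^{(i)},z)$. By (4), we get $w\,C\,w'$.

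The cuts of $B$ are tight, so $w$ and $\tilde w$ have the same $\pi^*$-profile on each segment of $B$. By the choice of $\pi^*$, there is a word $\tilde w'$ with $\tilde w\,C\,\tilde w'$ that has the same $\pi'$-profile as $w'$ on each of these segments.

Now apply (4) to $y$ and $z$. For each $i$ there is $u_i$ with
$$K(u_i,y,\tilde w_i)\wedge K'(u_i,z,\tilde w'_i).$$
Take new common arrays with entries $u_i$, and keep $\underline n$. They satisfy $A$ with witnesses $y,\tilde w$, and $B$ with witnesses $z,\tilde w'$. Since $y^\circ$ does not meet $z^\circ$, this contradicts the hypothesis.

**The relaxation is quantifier-free.** Let $H$ be the set of tight points among $0$, $N$, the $\mathrm{lo}_j$ and the $\mathrm{hi}_j$. Its sorted list, padded with repetitions, is a Presburger function of $N$ and $t$, and hence a list of terms. Call the intervals between consecutive points of $H$ *pieces*.

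Every maximal run of loose points is immediately preceded by a tight point $\mathrm{lo}_j$ and immediately followed by a tight point $\mathrm{hi}_{j'}$. So the interior points of a piece are either all loose or all tight. Moreover, under condition 3, every cut $l_j$ is loose or belongs to $H$.

We claim that it suffices to require condition 2 for the pieces. Given witnesses for this weaker requirement, reset $\tilde w$ to $w$ on every piece with no loose interior point. Such a piece has no cut of $A$ in its interior, and its $\pi$-profile does not change. So condition 3 is preserved. Any interval with tight endpoints is now a concatenation of whole pieces and of stretches where $w=\tilde w$. Hence condition 2 holds in full.

Thus $\theta$ says that one can assign a $\pi^*$-value to each piece so that both of the following hold.

- The values are realized by a word $w$ satisfying condition 1. By Lemma 1(c), this is a Presburger condition on the values and on a suitable profile of $\mathrm{Adm}(\underline a;t)$ on each piece.
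- The values are realized by a word $\tilde w$ satisfying condition 3 for some $y$. Subdivide the pieces at the cuts $l_j$ and quantify over the $\pi^*$-values of the parts. By Lemma 1(b), this is a Presburger condition on the values, $\underline n$ and $t$.

So $\theta$ is a Presburger formula applied to $\underline n$, $t$ and finitely many profile terms. Quantifier elimination turns it into a quantifier-free $\mathcal L^\mu$-formula, which is the required separator. ∎

**Corollary 1.**

*(a) Two contradictory existential $\mathcal L$-formulae have a computable interpolant $I$ such that both $I$ and $\neg I$ are equivalent to existential $\mathcal L$-formulae.*

*(b) Expand the standard structures by any new symbols, in such a way that all contradictory pairs of quantifier-free $\mathcal L$-formulae get quantifier-free interpolants. Then every quantifier-free $\mathcal L^\mu$-formula is equivalent to a quantifier-free formula of the expanded language.*

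*Proof.* For (a), apply Theorem 2, and then apply Theorem 1 to $I$ and to $\neg I$.

For (b), use Theorem 1 to write $\theta\leftrightarrow\exists y\,A$ and $\neg\theta\leftrightarrow\exists z\,B$, with $A$ and $B$ quantifier-free in $\mathcal L$. Every interpolant of $A$ and $B$ is equivalent to $\theta$. ∎

Binary search is therefore both sufficient and, up to expressive power, necessary.

## 7 Amalgamation

We now consider arbitrary models of the universal theory $T_{\mathcal L}$. Their ARRAY sort may be empty.

**Theorem 3.**

*(a) Any two models $\mathcal M_1,\mathcal M_2$ of $T_{\mathcal L}$ with a common substructure $\mathcal M_0$ embed over $\mathcal M_0$ into a model of $T_{\mathcal L}$ in which their INT sorts intersect only in that of $\mathcal M_0$.*

*(b) Add free constants of either sort, and free function and predicate symbols on INT. Every $T_{\mathcal L}$-unsatisfiable pair of ground formulae has a computable ground interpolant, all of whose free symbols occur in both formulae.*

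*Proof.* (a) Assume that $\mathcal M_1\cap\mathcal M_2=\mathcal M_0$. Consider $T_{\mathcal L}$, the diagrams of $\mathcal M_1$ and $\mathcal M_2$, and all disequations between an integer of $\mathcal M_1\setminus\mathcal M_0$ and an integer of $\mathcal M_2\setminus\mathcal M_0$. We must show that this set is consistent.

Otherwise, compactness gives formulae $A$ and $B$ satisfying the hypothesis of Theorem 2. They hold in $\mathcal M_1$ and $\mathcal M_2$ respectively, with $x$ in $\mathcal M_0$ and with $y^\circ,z^\circ$ outside it.

The two implications supplied by Theorem 2 belong to $T_{\mathcal L}$. The terms of $V$ take values in $\mathcal M_0$, so $y^\circ$ does not meet $V$. Hence $\theta(x)$ holds in $\mathcal M_1$. It then holds in $\mathcal M_0$ and in $\mathcal M_2$, which contradicts $B$.

(b) If there is no interpolant, compactness gives models $\mathcal M_1\models A$ and $\mathcal M_2\models B$ that agree on all ground formulae of the common signature. Identify their substructures generated by the common ground terms, and amalgamate the $\mathcal L^\mu$-reducts by (a).

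An integer tuple lying in both models lies in the common substructure. So the two interpretations of each common free symbol are compatible, and all free symbols extend to the amalgam. The result is a model of $A\wedge B$, a contradiction.

Ground satisfiability is decidable: replace applications of free symbols by variables with functionality constraints, and use Theorem 1. An interpolant can therefore be found by enumeration. ∎

## 8 When Skolem Functions Are Not Enough

A *Skolem extension* of a language adds function symbols $F$ with axioms $\forall x\,C_F(x,F(x))$. Here $C_F$ is an existential formula of the original language and $\forall x\exists v\,C_F(x,v)$ is valid. This covers diff, maxdiff, and every total function with an existentially definable graph. Validity in the extension refers to all expansions of standard structures that satisfy the axioms.

**Lemma 5.** *Suppose that $A$ and $B$ have a quantifier-free interpolant in a Skolem extension. Then there are existential formulae $I,J$ of the original language, in the common variables, such that $I\vee J$ is valid while $I\wedge B$ and $J\wedge A$ are unsatisfiable.*

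*Proof.* Replace the Skolem terms of the interpolant by variables $v$, obtaining $\theta^*$. Let $X$ be the conjunction of the corresponding axiom instances and of the constraints that equal arguments give equal values. Put
$$I=\exists v\,(X\wedge\theta^*),\qquad J=\exists v\,(X\wedge\neg\theta^*).$$
Every standard structure has an expansion, so $I\vee J$ is valid. Any values satisfying $X$ extend to an expansion, which gives the other two claims. ∎

**Theorem 4.** *None of the following languages has a Skolem extension with quantifier-free interpolation:*

*(i) $\mathcal L_\#\cup\mathcal L_{\rm reg}$;*

*(ii) $\mathcal L_\#$ with a predicate saying that an array is nondecreasing;*

*(iii) Presburger arithmetic with $N$, reads, and sums $\sum_{i<N}f(\underline a[i])$ of parameter-free Presburger functions $f$.*

Language (i) is close to Parikh automata and array folds logic [7]. Language (iii) is in the style of multisets with cardinality constraints [15].

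*Proof.* In each case we give a contradictory pair $A,B$ and values $x_s$ of the common variables, for $s\in\mathbb N$. We show that every existential formula $\varphi$ has the following property:

> For all sufficiently large $s$, if $\varphi(x_s)$ holds, then both $\varphi\wedge A$ and $\varphi\wedge B$ are satisfiable.

Since $I$ or $J$ must hold at $x_s$, Lemma 5 then gives the result. Throughout, $n=s^2$, and $q,\tau,c$ are constants depending only on $\varphi$.

**(i)** The common variables are an array $a$ and an integer $v$.

- $A$ says that some range contains no $2$, at least $v$ zeros and at least $v$ ones.
- $B$ says that there is a $0/1$ array $m$, constant on every range without a $2$, such that
$$\#\{i\mid a[i]=0\wedge m[i]=0\}<v,\qquad\#\{i\mid a[i]=1\wedge m[i]=1\}<v.\tag{5}$$

They are contradictory, because $m$ is constant on the range given by $A$. Let $x_s$ consist of $a=(0^n1^n2)^n$ and $v=s^3$. Call the $n$ factors $0^n1^n2$ *blocks*.

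Fix a solution of $\varphi$ at $x_s$. The proof of Lemma 2 applies, with each segment now described by its letter counts and by its image under a morphism $\eta$ into a monoid of size $c$. So $\varphi$ remains true if we permute the cells inside a segment without changing its $\eta$-image.

All but $q$ blocks lie inside a single segment. For such a block, follow the $\eta$-images of the prefixes of its segment along its run of zeros, and erase loops. Fewer than $c$ cells remain. The erased cells form loops, each based at a value on the remaining path. Do the same for the run of ones.

The *type* of the block consists of its segment and the two sets of values on the remaining paths. There are at most $\tau$ types. A loop can be moved into the corresponding run of any block of the same type, at a point with the same prefix value. This preserves $\eta$. We obtain:

> (∗) Apart from $q$ exceptions, the blocks fall into at most $\tau$ types. Within a type, all but at most $c$ zeros of each block can be transferred to any chosen block. Independently, the same holds for ones. These transfers preserve $\varphi$.

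To satisfy $A$, take a type with at least $(n-q)/\tau$ blocks and make all transfers into one of them. That block gets at least $(n-q)(n-c)/\tau$ zeros and as many ones. This exceeds $s^3$ for large $s$.

To satisfy $B$, in each type with at least two blocks transfer the zeros into one block and the ones into another. At most $q+\tau$ blocks are untouched. Let $m$ be $1$ on the blocks that received zeros, and $0$ elsewhere. Both counts in (5) are at most $nc+(q+\tau)n$, which is less than $s^3$ for large $s$.

**(ii)** Add a common array $e$ of keys.

- $A$ says that, for some $y$, the cells with key $y$ include at least $v$ zeros and at least $v$ ones of $a$.
- $B$ says that there is a $0/1$ array $m$ satisfying (5) such that $2e+m$ and $2e-m$ are nondecreasing.

The last condition makes $m$ constant on cells with equal keys, so the pair is contradictory. Conversely, it holds whenever $e$ is nondecreasing and $m$ is constant on equal keys. Let $x_s$ consist of $a=(0^n1^n)^n$, the array $e$ giving each cell its block number, and $v=s^3$.

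Fix a solution of $\varphi$, including its quantified arrays. A failure of sortedness is witnessed by two reads, so we may assume that sortedness occurs only positively. Introduce cuts and a colouring as in Lemma 2, with the colour recording whether $a[i]=0$.

Within a segment, we may delete one cell and duplicate another cell of the same colour, in all arrays simultaneously. This preserves sortedness and all counts, and hence $\varphi$.

Let the type of a block be its segment together with the set of colours occurring in it. Keeping one cell of each colour in every block gives (∗). We conclude as in (i).

**(iii)** The common variables are arrays $a,b$ and integers $v,v'$.

- $A$ says that $a$ and $b$ are nonnegative, and that $a[i]\ge v\wedge b[i]\ge v'$ for some $i\in[0,N)$.
- $B$ says that there is a $0/1$ array $m$ with $\sum_{m[i]=0}a[i]<v$ and $\sum_{m[i]=1}b[i]<v'$.

The pair is clearly contradictory. Let $N=n$, let $a$ and $b$ be constant with values $n$ and $n^2$, and put $v=s^3$, $v'=s^5$.

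Once the integer variables of a solution of $\varphi$ are fixed, its truth depends on at most $q$ read positions and on a vector $\sum_iF(\underline a[i])$. Here $\underline a$ lists all arrays, including the quantified ones, and $F$ is Presburger.

Write the graph of $F$, restricted to nonnegative $a$- and $b$-components, as a union of $\tau$ linear sets. Let $c$ bound the absolute values of the entries of their bases and periods. The $a$- and $b$-components of all periods are nonnegative.

Assign each unread position to a linear set containing its vector, and write that vector as the base plus a sum of periods. Moving periods between positions assigned to the same linear set preserves $\varphi$.

To satisfy $A$, take a linear set with at least $(n-q)/\tau$ positions and move all their periods to one position. Its entries are at least $(n-q)(n-c)/\tau$ and $(n-q)(n^2-c)/\tau$. For large $s$, these exceed $v$ and $v'$.

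To satisfy $B$, consider each linear set with at least two positions. Move the periods with positive $a$-component to one position, marked $1$, and the other periods to a second position. Mark all remaining positions $0$, including this second one. At most $\sum_ia[i]=n^2$ periods have positive $a$-component. Hence, for large $s$,
$$\sum_{m[i]=0}a[i]\le nc+(q+\tau)n<s^3,\qquad\sum_{m[i]=1}b[i]\le\tau c+cn^2<s^5.\qquad∎$$

## 9 Conclusions and further work

Maxdiff is one instance of binary search, and binary search is exactly what arrays with counting, or with regular constraints, need in order to have quantifier-free interpolation. The added terms have a definite meaning on concrete arrays, and satisfiability stays decidable. Theorem 4 shows that the two positive results cannot be merged by any choice of Skolem functions.

Three questions remain.

- Our colourings do not take the index as an argument. Conditions such as $a[i]\le i$, allowed in the full flat fragment of [1], are therefore not covered.
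- Theorem 4 excludes Skolem extensions only. We do not know whether its three languages have decidable interpolating extensions of another kind.
- The algorithm uses Presburger quantifier elimination and exponentially many patterns. We claim no polynomial reduction like that of [8] for total orders.

## Appendix: Proof of Lemma 3

We prove the following claim by induction on formulae $\theta(\underline a,\underline m)$ with integer quantifiers only.

> One can compute a finite set $\Lambda$ of integer linear forms in $\underline m$, a modulus $D$ and a constant $c$ with this property. For all $N$ and $\underline a$, with $W=\|\underline a\|$, the set defined by $\theta(\underline a,\cdot)$ is a Boolean combination of congruences modulo $D$ on the variables and of conditions $\lambda(\underline m)\le k$, where $\lambda\in\Lambda$ and $|k|\le cW$.

The Boolean combination may depend on $N$ and $\underline a$, and its size need not be bounded.

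*Atoms.* Using integer quantifiers, we may assume that the atoms are flat. Presburger atoms satisfy the claim, since $N\le W$. An array equality is constantly true or constantly false. A read $e=a[i]$ is the disjunction of the conditions $i=j\wedge e=a[j]$ for $0\le j<N$, together with the out-of-range case.

Consider an equation between a variable and a component of $\pi(\kappa(\underline a;\underline n)[l,r))$. Give $\kappa$ a quantifier-free definition and substitute the $N$ tuples $\underline a[i]$ into it. This yields conditions on $\underline n$ of the permitted form, and they determine the colour word. The clamped values of $l$ and $r$ are also determined by permitted conditions. The resulting profile value is $O(W)$. So the equation has the required form.

*Connectives.* Take the union of the sets of forms, a common multiple of the moduli and the maximum of the constants.

*Quantifiers.* To eliminate $\exists s$, apply Cooper's method [6]. Multiply the inequalities and congruences by constants, and replace a fixed multiple of $s$ by a new variable $s'$. Then $s'$ has coefficient $0$ or $\pm1$ in every inequality, and the congruences have a computable modulus $D'$.

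If there is a solution, then either there are arbitrarily negative solutions, or there is one within distance $D'$ of a bound $\lambda'(\underline m)+k$ occurring in the formula. The first alternative is expressed by fixing the truth values of the inequalities involving $s'$ and trying all residues. The second is expressed by substituting these finitely many test values.

The new linear forms come from a finite set depending only on $\Lambda$. The new constants are at most a computable multiple of $W$, since $W\ge1$. Congruences on linear forms are Boolean combinations of congruences on the variables. This proves the claim, and with it part (a).

For (b), fix all variables except $t$. The claim gives a computable $c'$ such that none of the inequalities changes its truth value on $t\ge c'\|x\|$ or on $t\le-c'\|x\|$. On each of these half-lines $\theta$ is periodic. Being monotone or antitone, it is constant there. ∎
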